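\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{lemm}[thrm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thrm]{Definition}
\newtheorem{xmpl}[thrm]{Example}
\newtheorem{rmrk}[thrm]{Remark}

\newcommand\tf[1]{\mathsf{#1}}
\newcommand\tr[1]{\lfloor #1\rfloor}
\newcommand\den[1]{\llbracket #1\rrbracket}
\newcommand\A{\mathbb A}
\newcommand\N{\mathbb N}
\newcommand\Pfin{\mathbb P_{\mathrm{fin}}}
\newcommand\Psh{\mathbb P_{\mathrm{sh}}}
\newcommand\fa{\mathit{fa}}
\newcommand\pms{\mathit{pms}}
\newcommand\supp{\mathit{supp}}
\newcommand\shift{\mathit{shift}}
\newcommand\hcent{\vdash^{\lambda}}
\newcommand\act{{\cdot}}
\newcommand\Sh{\mathit{Sh}}
\newcommand\Get{\mathit{Get}}
\newcommand\Put{\mathit{Put}}
\newcommand\Sw{\mathit{Sw}}
\newcommand\Abs{\mathit{Abs}}
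\newcommand\Op{\mathit{Op}}

\title{PNL with shift to HOL:\\ a uniform linear translation, complete for standard models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Permissive-Nominal Logic (PNL) is a first-order logic of names and binding.
Dowek and Gabbay translated a fragment of it to higher-order logic (HOL).
Their fragment omits equivariance and the infinite \emph{shift} permutations,
and their translation depends on the derivation being translated.

Can all of PNL be translated, one proposition at a time?

We show that it can. Our translation covers shift and equivariance, has linear size,
commutes with the connectives and the quantifier, and expresses binding by $\lambda$.
It is sound and complete for arbitrary theories. Completeness holds for standard
models, in which function types contain all functions, so it survives the addition
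of extensionality, description and choice. The translation uses a fixed set of HOL
axioms, which can be eliminated when the signature is finite.

We also show that the completeness theorem for the earlier translation fails as stated.
\end{abstract}

\tableofcontents

\section{Introduction}

In Permissive-Nominal Logic (PNL) \cite{PNL}, a binder abstracts an atom, and
substitution for an unknown may capture that atom. In higher-order logic (HOL), a
binder forms a function, and substitution never captures.

Dowek and Gabbay \cite{DG} connect the two by \emph{raising}. They choose a finite
list $D$ of atoms, large enough for a given derivation, and turn each unknown into a
function of the atoms of $D$ that it may contain. Their main theorems
\cite[Theorems~4.16 and~8.11]{DG} assert that this is sound and complete for
\emph{restricted} PNL, which has neither equivariance nor shift. Their completeness
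argument uses models with reduced function spaces. They leave the treatment of shift
open \cite[Subsection~9.3]{DG}.

In this paper we raise each unknown over a single argument, which is an infinite
stream of names. We prove the following.

\begin{thrm}\label{main}
Fix a countable signature, and let $\vdash$ be derivability in restricted PNL, in
full PNL, or in PNL with shift. There are a translation $\tr{-}$ to HOL and a set
$\tf T$ of closed HOL propositions with these properties.
\begin{enumerate}
\item $\tr\phi$ depends on $\phi$ alone and has size linear in the length of $\phi$.
The translation commutes with $\bot$, $\Rightarrow$ and $\forall$.
\item For all sets of propositions $\Phi$ and $\Psi$, finite or infinite, the
following are equivalent:
\begin{enumerate}
\item $\Phi\vdash\Psi$;
\item $\tf T,\tr\Phi\hcent\tr\Psi$ is derivable in HOL;
\item $\tf T,\tr\Phi\hcent\tr\Psi$ is valid in every standard model of HOL.
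\end{enumerate}
\item If the signature is finite, then a variant of the translation satisfies
parts~1 and~2 with $\tf T$ empty.
\end{enumerate}
\end{thrm}

\subsection{On shift and exotic functions}

The atoms of one sort are indexed by the integers, and shift adds $1$ to every index.
We store their values in two streams, one for the negative indices and one for the
rest. Shift then moves one entry from the second stream to the first. It changes
infinitely many positions, but a $\lambda$-term of constant size describes it.

The difficulty is completeness. A translated quantifier ranges over \emph{all}
functions of a stream. Most of these are `exotic': they represent no nominal term.
We keep them in the model and read them back to nominal terms, in a way that respects
permutations, term-formers, binding and permission sets.

This read-back can be made total, with one exception. If shift is present and a sort
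has no closed term, then a constant function of that sort is more symmetric than any
term. At these sorts we pass unknowns through a \emph{filter}.
Proposition~\ref{filter} shows that the filter cannot be left out.

\subsection{Map of the paper}

\begin{itemize}
\item Sections~\ref{s.pnl} and~\ref{s.hol} fix the logics.
\item Section~\ref{s.tr} gives a counterexample to \cite[Theorem~8.11]{DG}. It then
defines the new translation, bounds its size, and proves it sound.
\item Section~\ref{s.sem} builds a standard model and the read-back map.
\item Section~\ref{s.comp} proves completeness and eliminates the axioms.
\item Section~\ref{s.lim} gives two obstructions to simplifying the translation.
\item Appendix~\ref{s.app} proves the existence of the term models of PNL that we use.
\end{itemize}

\section{Permissive-Nominal Logic}\label{s.pnl}

The definitions in this section follow \cite{DG,PNL}.

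\subsection{Syntax}

\begin{defn}
Fix a countable signature with name sorts $\nu$ (at least one), base sorts $\tau$,
term-formers $\tf f:(\alpha)\tau$, and proposition-formers $\tf P:\alpha$.
The \textbf{sorts} are
\[
\alpha::=\nu\mid\tau\mid(\alpha,\dots,\alpha)\mid[\nu]\alpha .
\]
The \textbf{atoms} of sort $\nu$ are $\nu_i$ for $i\in\mathbb Z$. Write $\A$ for the
set of all atoms and $\A^<$ for those of negative index. A \textbf{permission set} is
a set of atoms whose symmetric difference with $\A^<$ is finite. For each sort and
permission set there are countably infinitely many \textbf{unknowns}. Write $\pms(X)$
for the permission set of $X$.
\end{defn}

\begin{defn}
Let $\Pfin$ be the group generated by the swappings $(a\ b)$ of atoms of equal sort.
Let $\shift_\nu$ send each $\nu_i$ to $\nu_{i+1}$ and fix the atoms of other sorts.
Let $\Psh$ be generated by $\Pfin$ and all the $\shift_\nu$.

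We consider three logics. Each has a group $G$ of permutations allowed in terms and a
group $E$ allowed in the axiom rule:
\[
\begin{array}{lcc}
&G&E\\ \hline
\text{restricted PNL \cite{DG}}&\Pfin&\{\mathit{id}\}\\
\text{full PNL \cite{DG}}&\Pfin&\Pfin\\
\text{PNL with shift \cite{PNL}}&\Psh&\Psh
\end{array}
\]
Fix any one of them.
\end{defn}

Note that $\Pfin$ is normal in $\Psh$ and is generated by the swappings
$(\nu_i\ \nu_{i+1})=\shift_\nu^i\circ(\nu_0\ \nu_1)\circ\shift_\nu^{-i}$.

\begin{defn}
\textbf{Terms} and \textbf{propositions} are the well-sorted expressions
\[
r::=a\mid\pi\act X\mid\tf f(r)\mid(r,\dots,r)\mid[a]r
\qquad\quad
\phi::=\tf P(r)\mid\bot\mid\phi\Rightarrow\phi\mid\forall X.\phi
\]
where $\pi\in G$. We write $X$ for $\mathit{id}\act X$. An \textbf{operator} $\tf k$
is a term-former or the tupling operation of a tuple sort, so that
$\tf k(r_1,\dots,r_n)$ covers the third and fourth kinds of term.

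The \textbf{free atoms} are given by $\fa(a)=\{a\}$, $\fa(\pi\act X)=\pi\act\pms(X)$,
$\fa([a]r)=\fa(r)\setminus\{a\}$, and unions at operators. Call $r$ \textbf{closed}
when $\fa(r)=\varnothing$.
\end{defn}

\subsection{Permutation, $\alpha$-equivalence, and substitution}

Permutations act by $\pi\act a=\pi(a)$, $\pi\act(\pi'\act X)=(\pi\circ\pi')\act X$ and
$\pi\act[a]r=[\pi(a)]\pi\act r$. They commute with all other constructs, including
$\forall X$.

We take syntax up to \textbf{$\alpha$-equivalence}. This is the congruence generated
by renaming bound unknowns (keeping their sorts and permission sets) and by
\[
[a]r=[b](b\ a)\act r\quad\text{if }b\notin\fa(r),
\qquad
\pi\act X=\pi'\act X\quad\text{if $\pi$ and $\pi'$ agree on }\pms(X).
\]

Call $r$ \textbf{admissible for $X$} when it has the sort of $X$ and
$\fa(r)\subseteq\pms(X)$. A \textbf{substitution} $\theta$ sends unknowns to
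admissible terms. It replaces each free occurrence of $\pi\act X$ by
$\pi\act\theta(X)$. It avoids capture by $\forall$, but not by $[a]$.

We use the elementary properties of this syntax from \cite[Section~2]{PNL}.
In particular, these operations respect $\alpha$-equivalence,
$\fa(\pi\act r)=\pi\act\fa(r)$, and $\pi\act r=r$ when $\pi$ fixes $\fa(r)$ pointwise.

\subsection{Sequents and derivability}

\begin{defn}\label{rules}
Derivability of finite sequents is defined by these rules:
\begin{gather*}
\frac{\pi\in E}{\Phi,\phi\vdash\pi\act\phi,\Psi}\,(\mathrm{Ax})
\qquad
\frac{}{\Phi,\bot\vdash\Psi}\,(\bot\mathrm L)
\\[1ex]
\frac{\Phi\vdash\phi,\Psi\quad\Phi,\psi\vdash\Psi}{\Phi,\phi\Rightarrow\psi\vdash\Psi}\,({\Rightarrow}\mathrm L)
\qquad
\frac{\Phi,\phi\vdash\psi,\Psi}{\Phi\vdash\phi\Rightarrow\psi,\Psi}\,({\Rightarrow}\mathrm R)
\\[1ex]
\frac{\Phi,\phi[X{:=}r]\vdash\Psi\quad r\text{ admissible for }X}{\Phi,\forall X.\phi\vdash\Psi}\,(\forall\mathrm L)
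\qquad
\frac{\Phi\vdash\phi,\Psi\quad X\text{ not free in }\Phi,\Psi}{\Phi\vdash\forall X.\phi,\Psi}\,(\forall\mathrm R)
\end{gather*}
Weakening is admissible, by renaming eigenvariables. An infinite sequent, of PNL or of
HOL, is derivable when some finite subsequent is.
\end{defn}

\section{HOL syntax and derivability}\label{s.hol}

By HOL we mean the calculus $\hcent$ of \cite[Section~3]{DG}. It is the classical
sequent calculus for $\bot$, $\Rightarrow$ and $\forall$ over simply-typed
$\lambda$-terms, taken up to $\alpha\beta$-conversion. It has no $\eta$-rule,
extensionality or choice. We do not need its product types. Cut is admissible
\cite{And,BBK}, and we use it freely.

The other connectives are defined as usual. Write $m\doteq m'$ for Leibniz equality
$\forall Q.(Qm\Rightarrow Qm')$. Provably equal terms may be exchanged by substitution
in any proposition.

\begin{defn}
A \textbf{standard model} interprets $o$ as $\{0,1\}$, other base types as nonempty
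sets, and function types as full sets of functions. Logical constants have their usual
meanings. A sequent is \textbf{valid} in it when every valuation that makes all of the
left side true makes some member of the right side true.
\end{defn}

Derivable sequents are valid in all standard models.

\section{The translation and its soundness}\label{s.tr}

\subsection{Why atoms should not be free variables}

The translation of \cite{DG} sends an atom $a$ to a HOL variable $a$, and $[a]r$ to a
$\lambda$-abstraction over $a$. It sends $X$ to $X_D\,\vec d$, where $\vec d$ lists
$D\cap\pms(X)$. Theorem~8.11 of \cite{DG} says that an underivable sequent of
restricted PNL has an underivable translation, provided $D$ satisfies a condition
called capture typing.

\begin{xmpl}\label{counter}
Take $\tf P:([\nu]\nu,\nu)$, an unknown $X:\nu$, and distinct atoms $a,b:\nu$. Consider
\[
\forall X.\tf P([a]X,a)\ \vdash\ \tf P([b]a,a).
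\]
A derivation could use only $(\forall\mathrm L)$ and (Ax). It would therefore need
$\pi\act([a]r,a)=([b]a,a)$ for some $\pi$ and $r$. The two components on the right
share a free atom, and those on the left do not. So the sequent is underivable in all
three logics.

Capture typing holds for every $D$ containing $a$, and the translated sequent is
\[
\forall X_D.\,\tf g_{\tf P}(\lambda a.X_D\,\vec d,\ a)\ \hcent\ \tf g_{\tf P}(\lambda b.a,\ a).
\]
This is derivable. Instantiate $X_D$ with the constant function $\lambda\vec z.a$;
substitution renames the bound $a$. Hence \cite[Theorem~8.11]{DG} fails as stated.
\end{xmpl}

In our translation, a term becomes a function of the values of all atoms, and a
predicate is applied to that function. No atom remains free for a quantifier to use.

\subsection{Translation from PNL to higher-order logic}

\begin{defn}
Call a sort \textbf{filtered} when the logic is PNL with shift and the sort has no
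closed term.

The HOL signature has a base type $\mu_\alpha$ for each sort $\alpha$, and a base type
$\sigma$. An element of $\sigma$ should be thought of as one stream for each name
sort. Write $\bar\alpha$ for $\sigma\to\sigma\to\mu_\alpha$. The constants are
\begin{gather*}
\tf{hd}_\nu:\sigma\to\mu_\nu\qquad
\tf{tl}_\nu:\sigma\to\sigma\qquad
{::_\nu}:\mu_\nu\to\sigma\to\sigma\\
\tf g_{\tf k}:\mu_{\alpha_1}\to\dots\to\mu_{\alpha_n}\to\mu_\alpha\qquad
\tf{abs}:(\mu_\nu\to\mu_\alpha)\to\mu_{[\nu]\alpha}\qquad
\tf g_{\tf P}:\bar\alpha\to o
\end{gather*}
for each name sort $\nu$, operator $\tf k$ from $\alpha_1,\dots,\alpha_n$ to $\alpha$,
abstraction sort $[\nu]\alpha$, and $\tf P:\alpha$. For filtered $\alpha$ there are
also constants
\[
\tf{ok}_\alpha:\bar\alpha\to o\qquad\text{and}\qquad
\tf u_\alpha:(\sigma\to\mu_\alpha)\to\sigma\to\mu_\alpha .
\]
For unfiltered $\alpha$, let $\tf{ok}_\alpha$ abbreviate $\lambda F.\top$ and let
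$\tf u_\alpha$ abbreviate $\lambda z.z$. We omit subscripts that can be inferred.

Each unknown $X:\alpha$ is also regarded as a HOL variable of type
$\sigma\to\mu_\alpha$.
\end{defn}

In the next definition, $s$ holds the values of $\nu_{-1},\nu_{-2},\dots$ and $t$
holds the values of $\nu_0,\nu_1,\dots$.

\begin{defn}\label{comb}
Define the following closed terms at all appropriate types, where $a=\nu_i$:
\begin{align*}
\Sh_\nu&=\lambda Fst.\,F\,(\tf{hd}_\nu t::_\nu s)\,(\tf{tl}_\nu t)\\
\Sh_\nu^{-1}&=\lambda Fst.\,F\,(\tf{tl}_\nu s)\,(\tf{hd}_\nu s::_\nu t)\\
\Get_a&=\Sh_\nu^i\,(\lambda st.\,\tf{hd}_\nu t)\\
\Put_a&=\lambda yF.\,\Sh_\nu^i\,(\lambda st.\,\Sh_\nu^{-i}\,F\,s\,(y::_\nu\tf{tl}_\nu t))\\
\Sw_{a,b}&=\lambda Fst.\,\Put_a\,(\Get_b\,s\,t)\,(\Put_b\,(\Get_a\,s\,t)\,F)\,s\,t\\
\Abs_a&=\lambda Fst.\,\tf{abs}\,(\lambda y.\,\Put_a\,y\,F\,s\,t)\\
\Op_{\tf k}&=\lambda F_1\dots F_nst.\,\tf g_{\tf k}\,(F_1\,s\,t)\cdots(F_n\,s\,t)\\
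K&=\lambda zst.\,z\,s
\end{align*}
Here $\Sh_\nu^i$ is the $|i|$-fold composite of $\Sh_\nu$ or of $\Sh_\nu^{-1}$,
according to the sign of $i$.

Suppose $\pi\in\Psh$ is written as a composite of swappings and powers of shifts.
Write $\bar\pi$ for the composite, in the same order, of the corresponding terms
$\Sw_{a,b}$ and $\Sh_\nu^i$.
\end{defn}

\begin{defn}\label{kappa}
For a permission set $S$, let $k_\nu$ be the number of atoms of sort $\nu$ in
$S\setminus\A^<$ minus the number in $\A^<\setminus S$. Put
$\pi_0=\prod_\nu\shift_\nu^{k_\nu}$, which is a finite product. The finite sets
$(\pi_0\act\A^<)\setminus S$ and $S\setminus(\pi_0\act\A^<)$ have equally many atoms of
each sort. Pair them in increasing order, and let $\kappa_S$ be $\pi_0$ followed by
the swappings of these pairs. Then
\[
\kappa_S\act\A^<=S .
\]
Write $\kappa_X$ for $\kappa_{\pms(X)}$. We use $\kappa_X$ in all three logics, though
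it need not belong to $G$.
\end{defn}

\begin{defn}[The translation]\label{translation}
A term $r:\alpha$ translates to a HOL term $\tr r:\bar\alpha$, and a proposition to a
HOL proposition:
\[
\boxed{
\begin{array}{r@{\ =\ }l@{\qquad}r@{\ =\ }l}
\tr a&\Get_a&\tr{\tf P(r)}&\tf g_{\tf P}\,\tr r\\[.5ex]
\tr{\pi\act X}&\bar\pi\,(\bar\kappa_X\,(K\,(\tf u\,X)))&\tr\bot&\bot\\[.5ex]
\tr{\tf k(r_1,\dots,r_n)}&\Op_{\tf k}\,\tr{r_1}\cdots\tr{r_n}&\tr{\phi\Rightarrow\psi}&\tr\phi\Rightarrow\tr\psi\\[.5ex]
\tr{[a]r}&\Abs_a\,\tr r&\tr{\forall X.\phi}&\forall X.\tr\phi
\end{array}}
\]
These clauses apply to expressions as written. By Lemmas~\ref{leibniz}
and~\ref{alpha}, $\alpha$-equivalent expressions have provably equal translations.
\end{defn}

\begin{defn}[The theory $\tf T$]\label{theory}
For all three logics, $\tf T$ contains the \textbf{stream axioms}. These are the
equalities $\lambda\vec x.l\doteq\lambda\vec x.l'$, where $l=l'$ is one of the
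following equations and $\vec x$ lists its variables:
\begin{equation}\tag{Str}
\begin{gathered}
\tf{hd}_\nu(x::_\nu s)=x\qquad
\tf{tl}_\nu(x::_\nu s)=s\qquad
\tf{hd}_\nu s::_\nu\tf{tl}_\nu s=s\\
x::_\nu(y::_{\nu'}s)=y::_{\nu'}(x::_\nu s)\quad(\nu\neq\nu').
\end{gathered}
\end{equation}
For full PNL and PNL with shift it also contains, for each $\tf P$ and $\nu$,
\begin{equation}\tag{Swap}
\begin{aligned}
\exists R.\forall F,F'.\ \ &R\,F\,(\Sw_{\nu_0,\nu_1}F)\ \wedge\
\bigl(R\,F\,F'\Leftrightarrow R\,(\Sh_\nu F)\,(\Sh_\nu F')\bigr)\\
&\wedge\ \bigl(R\,F\,F'\Rightarrow(\tf g_{\tf P}F\Leftrightarrow\tf g_{\tf P}F')\bigr).
\end{aligned}
\end{equation}
For PNL with shift it further contains, for each $\tf P$ and $\nu$,
\begin{equation}\tag{Shift}
\forall F.\ \tf g_{\tf P}F\Leftrightarrow\tf g_{\tf P}(\Sh_\nu F),
\end{equation}
and the universal closures of all well-typed instances of
\begin{equation}\tag{Fil}
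\begin{gathered}
\tf{ok}(K(\tf u\,z))\qquad
\tf{ok}(Kz)\Rightarrow\tf u\,z\doteq z\qquad
\tf{ok}(\Get_{\nu_0})\\
\tf{ok}\,F_1\wedge\dots\wedge\tf{ok}\,F_n\Rightarrow\tf{ok}(\Op_{\tf k}F_1\cdots F_n)\\
\tf{ok}\,F\Rightarrow\tf{ok}(HF)\quad\text{for }H\in\{\Sh_\nu,\ \Sh_\nu^{-1},\ \Sw_{\nu_0,\nu_1},\ \Abs_{\nu_0}\}.
\end{gathered}
\end{equation}
\end{defn}

\begin{xmpl}
Let $X$ and $Z$ have the same unfiltered sort, with $\pms(X)=\A^<$ and
$\pms(Z)=\A^<\cup\{\nu_0\}$. Up to the stream equations,
\[
\tr X=\lambda st.Xs\qquad
\tr Z=\lambda st.Z(\tf{hd}\,t::s)\qquad
\tr{[\nu_{-1}]X}=\lambda st.\tf{abs}(\lambda y.X(y::\tf{tl}\,s)).
\]
The sequent $\forall X.\tf P(X)\vdash\tf P(Z)$ is used in \cite[Subsection~9.2]{DG} to
illustrate the power of shift. To derive its translation, instantiate $X$ with $Z$ and
apply (Shift).
\end{xmpl}

\subsection{Size}

We measure a PNL proposition by its written length. Indices and exponents are in
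binary, permutations are written as in Definition~\ref{comb}, and each unknown comes
with a list of the symmetric difference of its permission set with $\A^<$. The size of
a HOL term is its number of symbols, without type annotations.

\begin{prop}\label{size}
$\tr\phi$ can be written with size linear in the length of $\phi$.
\end{prop}
\begin{proof}
Write $\Sh_\nu^i$ by repeated squaring, using $\lambda HF.H(HF)$. Its size is then
linear in the binary length of $i$. So $\Get_a$, $\Abs_a$ and $\bar\pi$ have size
linear in the lengths of $a$ and $\pi$ respectively.

An atom of sort $\nu$ swapped in $\kappa_S$ either appears in the description of $S$,
or is one of $|k_\nu|$ consecutive atoms next to the origin. The description lists at
least $|k_\nu|$ distinct atoms of sort $\nu$, so the latter atoms have total length at
most a constant times that of the listed ones. Thus $\bar\kappa_S$ has size linear in
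the description of $S$.

Finally, each clause of Definition~\ref{translation} uses the translation of each
immediate subexpression once.
\end{proof}

The bound still holds if a permission set is declared once rather than at every
occurrence. In that case, share the closed term $\bar\kappa_X$ through a $\beta$-redex
around the proposition.

\subsection{Computing with streams}

Let $\approx$ be the least congruence on HOL terms, including under $\lambda$, that
contains $\beta$-conversion and all instances of the equations (Str). It is closed
under substitution.

\begin{lemm}\label{leibniz}
If $m\approx m'$ then $\tf T\hcent m\doteq m'$.
\end{lemm}
\begin{proof}
It suffices to treat one replacement of $l[\vec x{:=}\vec n]$ by
$l'[\vec x{:=}\vec n]$ in a context $C$. The context may bind variables of $\vec n$.
Since $\lambda\vec x.l$ is closed, we have
$m=_\beta(\lambda z.C[z\,\vec n])(\lambda\vec x.l)$ for fresh $z$. The same holds for
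$m'$ and $l'$. Now use the stream axiom.
\end{proof}

\begin{defn}
A \textbf{family} is a term of some type $\bar\alpha$ that is $\beta$-equal to one of
the form $\lambda st.m$. Every $\tr r$ is a family, and $\bar\pi$ takes families to
families.

A \textbf{window} is a finite set $W$ of atoms whose members of each sort $\nu$ are
the $\nu_i$ with $-j_\nu\le i<n_\nu$, for some $j_\nu,n_\nu\ge0$. Let $p,q:\sigma$ be
terms, and let $x$ assign to each $a\in W$ of sort $\nu$ a term $x_a:\mu_\nu$. Then
$\langle p,x,q\rangle$ stands for two successive arguments of type $\sigma$:
\begin{itemize}
\item $p$, prefixed for each $\nu$ with the entries
$x_{\nu_{-1}},\dots,x_{\nu_{-j_\nu}}$;
\item $q$, prefixed for each $\nu$ with the entries
$x_{\nu_0},\dots,x_{\nu_{n_\nu-1}}$.
\end{itemize}
Prefixing uses $::_\nu$, with the first listed entry outermost. By the last stream
equation, the order of the sorts does not matter up to $\approx$.

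A statement holds \textbf{for large windows} when it holds for all windows that
contain some fixed finite set.
\end{defn}

For fixed $\pi\in\Psh$ and large $W$, the set $\pi^{-1}\act W$ is again a window, and
it contains any prescribed finite set. It is the domain of $x\circ\pi$.

\begin{lemm}\label{calc}
\begin{enumerate}
\item For large windows, and fresh $y$,
\begin{align*}
\bar\pi\,F\langle p,x,q\rangle&\approx F\langle p,x\circ\pi,q\rangle,\\
\Get_a\langle p,x,q\rangle&\approx x_a,\\
\Abs_a\,F\langle p,x,q\rangle&\approx\tf{abs}(\lambda y.F\langle p,x[a{:=}y],q\rangle).
\end{align*}
\item Suppose $F$ and $F'$ are families and
$F\langle p,x,q\rangle\approx F'\langle p,x,q\rangle$ for some window, where $p$, $q$
and the $x_a$ are distinct fresh variables. Then $F\approx F'$.
\item The terms $\bar\pi$ define an action of $\Psh$ on families modulo $\approx$,
independent of how $\pi$ is written. It commutes with each $\Op_{\tf k}$, and
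\[
\bar\pi\,\Get_a\approx\Get_{\pi(a)},\qquad
\bar\pi(\Abs_aF)\approx\Abs_{\pi(a)}(\bar\pi F).
\]
\end{enumerate}
\end{lemm}
\begin{proof}
\emph{Part 1.} $\Sh_\nu$ moves $x_{\nu_0}$ from the front of the second argument to
the front of the first, and $\Sh_\nu^{-1}$ moves $x_{\nu_{-1}}$ the other way. This
proves the first equation for powers of $\shift_\nu$. The equation for $\Get_a$
follows, and so does
\[
\Put_a\,y\,F\langle p,x,q\rangle\approx F\langle p,x[a{:=}y],q\rangle .
\]
This gives the equations for $\Abs_a$ and for swappings. For composites, note that
$(x\circ\pi)\circ\pi'=x\circ(\pi\circ\pi')$.

\emph{Part 2.} Repeated use of the third stream equation expands fresh variables $s,t$
to a substitution instance of $\langle p,x,q\rangle$. So $Fst\approx F'st$. Now
abstract over $s$ and $t$.

\emph{Part 3.} Apply both sides of each required equation to a large window and use
parts~1 and~2. For abstraction, the two sides agree because
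$(x\circ\pi)[a{:=}y]=x[\pi(a){:=}y]\circ\pi$.
\end{proof}

\begin{lemm}\label{alpha}
\begin{enumerate}
\item $\tr{\pi\act r}\approx\bar\pi\tr r$ for $\pi\in G$.
\item For large windows, if $x$ and $x'$ agree at the atoms of $\fa(r)$ then
$\tr r\langle p,x,q\rangle\approx\tr r\langle p,x',q'\rangle$.
\item The translations of $\alpha$-equivalent expressions are related by $\approx$.
\end{enumerate}
\end{lemm}
\begin{proof}
Part~1 follows from Lemma~\ref{calc}(3), by induction on $r$.

For part~2, Lemma~\ref{calc}(1) gives
$\tr{\pi\act X}\langle p,x,q\rangle\approx\tf u\,X\,s$. Here $s$ is $p$ prefixed with
the entries $x_{\pi(\kappa_X(b))}$, for those $b\in\A^<$ such that $\pi(\kappa_X(b))$
is in the window. All these indices lie in $\pi\act\pms(X)$, and $q$ is not used. The
other cases follow by induction from Lemma~\ref{calc}(1).

For part~3, the term $s$ just described depends only on the restriction of $\pi$ to
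$\pms(X)$. This deals with $\pi\act X=\pi'\act X$. Next suppose $b\neq a$ and
$b\notin\fa(r)$. On a large window, $\tr{[a]r}$ and $\tr{[b](b\ a)\act r}$ give
\[
\tf{abs}(\lambda y.\tr r\langle p,x[a{:=}y],q\rangle)
\quad\text{and}\quad
\tf{abs}(\lambda y.\tr r\langle p,x[b{:=}y]\circ(b\ a),q\rangle).
\]
The two assignments differ only at $b$, so part~2 and Lemma~\ref{calc}(2) apply.
Renaming a bound unknown is an $\alpha$-conversion in HOL, because $\kappa_X$ depends
only on $\pms(X)$.
\end{proof}

\subsection{Soundness of the translation}

From now on we use Lemma~\ref{leibniz} without comment.

\begin{lemm}\label{ok}
In PNL with shift, $\tf T\hcent\tf{ok}(\bar\pi\tr r)$ for all $r$ and $\pi\in\Psh$.
\end{lemm}
\begin{proof}
The shifts and the swappings $(\nu_0\ \nu_1)$ generate $\Psh$. So by (Fil) and
Lemma~\ref{calc}(3), the families $F$ with $\tf T\hcent\tf{ok}\,F$ are closed under
every $\bar\pi$. They include $K(\tf uX)$ and $\Get_{\nu_0}$, and hence every
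$\tr{\pi\act X}$ and $\tr a$. They are closed under $\Op_{\tf k}$. They are closed
under $\Abs_{\nu_i}$ because
$\Abs_{\nu_i}F\approx\Sh_\nu^i(\Abs_{\nu_0}(\Sh_\nu^{-i}F))$. The result follows by
induction on $r$.
\end{proof}

\begin{lemm}\label{subst}
If $r$ is admissible for $X$ then there is a HOL term $w$ such that, for all $\phi$,
\[
\tf T\hcent\tr\phi[X{:=}w]\Leftrightarrow\tr{\phi[X{:=}r]}.
\]
\end{lemm}
\begin{proof}
Put $F=\overline{\kappa_X^{-1}}\,\tr r$ and $w=\lambda s.F\,s\,s$. We have
$\kappa_X^{-1}\act\fa(r)\subseteq\A^<$. So by Lemmas~\ref{calc}(1) and~\ref{alpha}(2),
for large windows the $\approx$-class of $F\langle p,x,q\rangle$ depends only on $p$
and the entries of negative index. Expanding the argument pairs $s,t$ and $s,s$ over
one large window gives $Fst\approx Fss$. Thus $Kw\approx F$, and for each $\pi\in G$,
\[
\bar\pi(\bar\kappa_X(Kw))\approx\bar\pi\tr r\approx\tr{\pi\act r}.
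\]
Rename the bound unknowns of $\phi$ away from $X$ and $r$. Let $\chi$ be $\tr\phi$
with each $\tf uX$ replaced by a fresh variable $Y$. Then
\[
\tr\phi[X{:=}w]=\chi[Y{:=}\tf uw]
\qquad\text{and}\qquad
\chi[Y{:=}w]\approx\tr{\phi[X{:=}r]}.
\]
It remains to derive $\tf uw\doteq w$. At an unfiltered sort this is a
$\beta$-conversion. At a filtered sort, Lemma~\ref{ok} gives $\tf{ok}(Kw)$, and we
apply (Fil).
\end{proof}

\begin{lemm}\label{equiv}
If $\pi\in E$ then $\tf T\hcent\tr\phi\Leftrightarrow\tr{\pi\act\phi}$.
\end{lemm}
\begin{proof}
By induction on $\phi$ and Lemma~\ref{alpha}(1), it suffices to derive
$\tf g_{\tf P}F\Leftrightarrow\tf g_{\tf P}(\bar\pi F)$ for all families $F$. By
Lemma~\ref{calc}(3) the permutations with this property form a group, so we need only
check generators of $E$.

For $\shift_\nu$, use (Shift). For $(\nu_i\ \nu_{i+1})$, take $R$ from (Swap). It
relates $\Sh_\nu^{-i}F$ to $\Sw_{\nu_0,\nu_1}(\Sh_\nu^{-i}F)$. By $|i|$ uses of the
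second conjunct, it relates $F$ to $\Sh_\nu^i(\Sw_{\nu_0,\nu_1}(\Sh_\nu^{-i}F))$. Up to
$\approx$ this is $\overline{(\nu_i\ \nu_{i+1})}\,F$. Now use the third conjunct.
\end{proof}

\begin{thrm}[Soundness]\label{sound}
If $\Phi\vdash\Psi$ then $\tf T,\tr\Phi\hcent\tr\Psi$.
\end{thrm}
\begin{proof}
We use induction on a derivation of a finite subsequent. For (Ax) use
Lemma~\ref{equiv}. For $(\forall\mathrm L)$ instantiate with the term $w$ of
Lemma~\ref{subst}. Every other rule becomes the same rule of HOL. The side-condition of
$(\forall\mathrm R)$ is preserved, since $\tf T$ is closed and every free variable of
$\tr\phi$ is a free unknown of $\phi$.
\end{proof}

\section{Semantics}\label{s.sem}

We start from a term model of PNL. We then build full function spaces and map them
onto its terms. Predicates will be pulled back along this map.

\subsection{Term models of PNL}

\begin{defn}
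The \textbf{extended syntax} has countably infinitely many new unknowns of each sort
and permission set. When $G=\Pfin$ it also has a new constant $*_\alpha$ of each sort
$\alpha$, name sorts included. This constant has no free atoms and is fixed by
permutations and substitutions.

Every unfiltered sort $\alpha$ now has a closed extended term. Fix one and call it
$c_\alpha$, taking $c_\alpha=*_\alpha$ when $G=\Pfin$.
\end{defn}

\begin{defn}
A \textbf{term model} is a set $V$ of extended propositions of the form $\tf P(r)$,
closed under the action of $E$. Let $V\models\tf P(r)$ mean $\tf P(r)\in V$, and
interpret $\bot$ and $\Rightarrow$ classically. Let $V\models\forall X.\phi$ mean that
$V\models\phi[X{:=}r]$ for every extended term $r$ admissible for $X$.
\end{defn}

\begin{prop}\label{herbrand}
If $\Phi\nvdash\Psi$ then some term model satisfies every member of $\Phi$ and no
member of $\Psi$.
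\end{prop}
The proof is in Appendix~\ref{s.app}.

\subsection{Trees and functions of environments}

\begin{defn}\label{frame}
Define sets $M_\alpha$ of well-founded, countably branching trees, inductively and
simultaneously for all sorts:
\begin{itemize}
\item Each $n\in\N$ is a leaf in $M_\alpha$.
\item If $\tf k$ is an operator from $\alpha_1,\dots,\alpha_n$ to $\alpha$ and
$m_i\in M_{\alpha_i}$, then $\tf k(m_1,\dots,m_n)\in M_\alpha$.
\item If $\gamma:\N\to M_\alpha$ is any function, then
$\tf{abs}(\gamma)\in M_{[\nu]\alpha}$. Its children are the trees $\gamma(n)$.
\end{itemize}
Note that $M_\nu=\N$. Interpret $\mu_\alpha$ as $M_\alpha$, and interpret
$\tf g_{\tf k}$ and $\tf{abs}$ as the tree constructors.

Interpret $\sigma$ as the countable set $\Sigma$ of arrays $s(\nu,j)\in\N$, indexed by
name sorts $\nu$ and $j\in\N$, with finitely many nonzero entries. Interpret
$\tf{hd}_\nu$, $\tf{tl}_\nu$ and $::_\nu$ as head, tail and prefixing on row $\nu$.
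Interpret function types as full function spaces.
\end{defn}

\begin{defn}
An \textbf{environment} is a map $e:\A\to\N$ with finitely many nonzero values. We
identify it with the pair $(s,t)\in\Sigma^2$ given by $s(\nu,j)=e(\nu_{-1-j})$ and
$t(\nu,j)=e(\nu_j)$. So $\bar\alpha$ denotes the set $\mathcal F_\alpha$ of all
functions from environments to $M_\alpha$. Define
\begin{align*}
\hat a(e)&=e(a),&
\tf k(F_1,\dots,F_n)(e)&=\tf k(F_1(e),\dots,F_n(e)),\\
(\pi\act F)(e)&=F(e\circ\pi),&
([a]F)(e)&=\tf{abs}(n\mapsto F(e[a{:=}n])).
\end{align*}
The \textbf{support} of $F$ is
$\supp(F)=\{a\mid F(e)\neq F(e[a{:=}n])\text{ for some }e,n\}$.
\end{defn}

The stream equations hold in $\Sigma$. So by Lemma~\ref{calc}(1), these four operations
are the denotations of $\Get_a$, $\Op_{\tf k}$, $\bar\pi$ and $\Abs_a$. They satisfy
the identities of Lemma~\ref{calc}(3). We also write $K$ for the denotation of $K$.

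Any two environments differ at finitely many atoms. Hence $F(e)$ depends only on the
restriction of $e$ to $\supp(F)$. In particular, $F$ has the form $K\xi$ exactly when
$\supp(F)\subseteq\A^<$. From the definitions, and injectivity of the tree constructors,
\begin{equation}\label{supps}
\begin{aligned}
\supp(\hat a)&=\{a\},&\qquad
\supp(\tf k(F_1,\dots,F_n))&=\textstyle\bigcup_i\supp(F_i),\\
\supp(\pi\act F)&=\pi\act\supp(F),&
\supp([a]F)&=\supp(F)\setminus\{a\}.
\end{aligned}
\end{equation}

\begin{defn}
Choose an injection $(X,s)\mapsto\xi_X(s)$ from pairs of an extended unknown and an
element of $\Sigma$ into $\N$. For $X:\alpha$, regard $\xi_X$ as a leaf-valued function
$\Sigma\to M_\alpha$, and put
\[
\hat X=\kappa_X\act K\xi_X\in\mathcal F_\alpha .
\]
Since $\xi_X$ is injective, $\supp(\hat X)=\pms(X)$.
\end{defn}

\begin{lemm}\label{unique}
The four forms $\hat a$, $\pi\act\hat X$, $\tf k(F_1,\dots,F_n)$ and $[a]F$ are
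mutually exclusive. Moreover:
\begin{enumerate}
\item $\hat a$ determines $a$, and $\tf k(F_1,\dots,F_n)$ determines $\tf k$ and each $F_i$.
\item If $\pi\act\hat X=\pi'\act\hat Y$, then $X=Y$ and $\pi,\pi'$ agree on $\pms(X)$.
\item If $[a]F=[a]F'$ then $F=F'$. If $[a]F=[b]F'$ with $a\neq b$, then
$b\notin\supp(F)$ and $F'=(b\ a)\act F$.
\end{enumerate}
\end{lemm}
\begin{proof}
The first two forms are leaf-valued, and their supports are finite and infinite
respectively. The last two have different constructors at the root. Part~1 is immediate.

For part~2, injectivity of $(X,s)\mapsto\xi_X(s)$ gives $X=Y$. It also gives
$e(\pi(a))=e(\pi'(a))$ for every $e$ and every $a\in\pms(X)$. So $\pi(a)=\pi'(a)$ for
these $a$.

For part~3, the equation $[a]F=[b]F'$ says that $F(e[a{:=}n])=F'(e[b{:=}n])$ for all
$e$ and $n$. Taking $n=e(b)$ gives $F'(e)=F(e[a{:=}e(b)])$. If $a=b$ we are done.
Otherwise $b\notin\supp(F)$ by \eqref{supps}. The environments $e[a{:=}e(b)]$ and
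$e\circ(b\ a)$ differ only at $b$, so $F'=(b\ a)\act F$.
\end{proof}

\subsection{Reading functions back as terms}

The \textbf{rank} of $F\in\mathcal F_\alpha$ is the ordinal height of the tree
$F(\mathbf 0)$, where $\mathbf 0$ is the zero environment. Permutations preserve rank,
because $\mathbf 0\circ\pi=\mathbf 0$. Each $F_i$ has smaller rank than
$\tf k(F_1,\dots,F_n)$. Also $F$ has smaller rank than $[a]F$, because $F(\mathbf 0)$
is child number $0$ of $([a]F)(\mathbf 0)$.

\begin{defn}\label{defh}
Define a partial map $h$ from $\mathcal F_\alpha$ to extended terms of sort $\alpha$,
by recursion on rank:
\[
\boxed{
\begin{array}{r@{\ =\ }l@{\qquad}r@{\ =\ }l}
h(\hat a)&a&h(\tf k(F_1,\dots,F_n))&\tf k(h(F_1),\dots,h(F_n))\\[.5ex]
h(\pi\act\hat X)&\pi\act X\quad(\pi\in G)&h([a]F)&[a]h(F)
\end{array}}
\]
A clause applies only when its right side is defined. If no clause applies to $F$, put
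$h(F)=c_\alpha$ when $\alpha$ is unfiltered, and leave $h(F)$ undefined when $\alpha$
is filtered.
\end{defn}

\begin{prop}\label{readback}
The map $h$ is well-defined, and it is total at unfiltered sorts. Moreover:
\begin{enumerate}
\item For $\pi\in G$, $h(\pi\act F)$ is defined exactly when $h(F)$ is, and then it
equals $\pi\act h(F)$.
\item If $h(F)$ is defined then $\fa(h(F))\subseteq\supp(F)$.
\item Every extended term $r$ equals $h(\hat r)$ for some $\hat r$ with
$\supp(\hat r)=\fa(r)$.
\end{enumerate}
\end{prop}
\begin{proof}
We prove well-definedness and parts~1 and~2 together, by induction on rank.

By Lemma~\ref{unique}, two presentations $\pi\act\hat X$ of one function give
$\alpha$-equivalent terms. The only other ambiguity is $[a]F=[b]F'$ with $a\neq b$.
Then $F'=(b\ a)\act F$ and $b\notin\supp(F)$. By induction, $h(F)$ and $h(F')$ are both
defined or both undefined. If they are defined, then $h(F')=(b\ a)\act h(F)$ and
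$b\notin\fa(h(F))$. Hence $[a]h(F)=[b]h(F')$.

A permutation $\pi\in G$ preserves each of the four forms in Definition~\ref{defh},
and acts on it as it does on syntax. So by induction, if a clause applies to $F$ then
it applies to $\pi\act F$ and yields $\pi\act h(F)$. Using $\pi^{-1}$, if no clause
applies to $F$ then none applies to $\pi\act F$. Since $\pi\act c_\alpha=c_\alpha$,
part~1 follows. Part~2 follows from \eqref{supps}, $\supp(\hat X)=\pms(X)$, and
$\fa(c_\alpha)=\varnothing$.

For part~3, take any way of writing $r$. Replace each atom $a$ that occurs as a term by
$\hat a$, each $\pi\act X$ by $\pi\act\hat X$, and each $*_\alpha$ by the constant
function with value the leaf $0$. Read operators and abstractions as the operations on
functions. The constant function is leaf-valued with empty support, so no clause
applies to it and $h$ sends it to $*_\alpha$. Induction on $r$ now gives both claims.
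\end{proof}

\section{Completeness of the translation}\label{s.comp}

\subsection{The standard model of a term model}

\begin{defn}
Let $V$ be a term model. Complete Definition~\ref{frame} to a standard model
$\mathcal H_V$ as follows.
\begin{itemize}
\item $\tf g_{\tf P}(F)$ is true when $h(F)$ is defined and $\tf P(h(F))\in V$.
\item For filtered $\alpha$, $\tf{ok}_\alpha(F)$ is true when $h(F)$ is defined.
\item For filtered $\alpha$, $\tf u_\alpha(\xi)=\xi$ if $h(K\xi)$ is defined. Otherwise
$\tf u_\alpha(\xi)=\xi_Z$, for a fixed unknown $Z:\alpha$ with $\pms(Z)=\A^<$.
\end{itemize}
Write $\den m_\varrho$ for the value of $m$ in $\mathcal H_V$ under the valuation $\varrho$.
\end{defn}

\begin{lemm}\label{modelT}
$\mathcal H_V$ satisfies $\tf T$.
\end{lemm}
\begin{proof}
We have already noted (Str). By Proposition~\ref{readback}(1) and closure of $V$, each
$\tf g_{\tf P}$ is invariant under $E$. This gives (Shift) when it is required. When
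(Swap) is required, let $R$ relate $F$ to $F'$ when $F'=\pi\act F$ for some
$\pi\in\Pfin$. Its second conjunct holds because $\Pfin$ is normal in $\Psh$.

For (Fil), note that at every sort $\tf{ok}(F)$ holds exactly when $h(F)$ is defined.
The two axioms about $\tf u$ hold by construction, since $K\xi_Z=\hat Z$. The rest
follow from Definition~\ref{defh} and Proposition~\ref{readback}(1).
\end{proof}

The next lemma matches quantification over all functions with quantification over
admissible terms.

\begin{lemm}\label{onto}
For $X:\alpha$ and $\xi:\Sigma\to M_\alpha$, put
$h_X(\xi)=h(\kappa_X\act K(\tf u\,\xi))$. Then $h_X$ is total, and its image is exactly
the set of extended terms admissible for $X$. Also $h_X(\xi_X)=X$.
\end{lemm}
\begin{proof}
Totality is clear if $\alpha$ is unfiltered. If $\alpha$ is filtered then
$G=\Psh$, so $\kappa_X\in G$. Since $h(K(\tf u\,\xi))$ is defined, totality follows from
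Proposition~\ref{readback}(1).

The support of $\kappa_X\act K(\tf u\,\xi)$ lies in $\kappa_X\act\A^<=\pms(X)$. So
$h_X(\xi)$ is admissible by Proposition~\ref{readback}(2).

Conversely, let $r$ be admissible for $X$, and take $\hat r$ from
Proposition~\ref{readback}(3). Then $\kappa_X^{-1}\act\hat r$ has support in $\A^<$, so
it equals $K\xi$ for some $\xi$. If $\alpha$ is filtered then $h(K\xi)$ is defined,
again because $\kappa_X\in G$. So $\tf u\,\xi=\xi$ in either case, and
$h_X(\xi)=h(\hat r)=r$. For $r=X$ this construction gives $\xi=\xi_X$.
\end{proof}

\subsection{The completeness proof}

For a valuation $\varrho$, define a substitution by
$\theta_\varrho(X)=h_X(\varrho(X))$. Only finitely many of its values matter in any one
expression.

\begin{lemm}\label{truth}
For $r$ and $\phi$ in the original syntax, and every $\varrho$:
\begin{enumerate}
\item $h(\den{\tr r}_\varrho)$ is defined and equals $r\theta_\varrho$.
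\item $\den{\tr\phi}_\varrho=1$ if and only if $V\models\phi\theta_\varrho$.
\end{enumerate}
\end{lemm}
\begin{proof}
Part~1 is by induction on $r$. The case $\pi\act X$ follows from Lemma~\ref{onto} and
Proposition~\ref{readback}(1). The other cases are clauses of Definition~\ref{defh}.

Part~2 is by induction on $\phi$, for all $\varrho$ at once.
\begin{itemize}
\item \emph{The case $\tf P(r)$.} Use part~1 and the interpretation of $\tf g_{\tf P}$.
\item \emph{The cases $\bot$ and $\Rightarrow$.} These are immediate.
\item \emph{The case $\forall X.\phi$.} The translation is true exactly when
$\den{\tr\phi}_{\varrho[X:=\xi]}=1$ for every function $\xi$. By induction, this says
that $V\models\phi(\theta_\varrho[X\mapsto h_X(\xi)])$ for every $\xi$. By
Lemma~\ref{onto}, this says that $V\models\phi(\theta_\varrho[X\mapsto r])$ for every
extended $r$ admissible for $X$. That is the meaning of
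$V\models(\forall X.\phi)\theta_\varrho$.\qedhere
\end{itemize}
\end{proof}

\begin{thrm}[Completeness]\label{complete}
If $\Phi\nvdash\Psi$ then there are a standard model of $\tf T$ and a valuation that
make all of $\tr\Phi$ true and all of $\tr\Psi$ false.
\end{thrm}
\begin{proof}
Take $V$ from Proposition~\ref{herbrand}. By Lemma~\ref{modelT}, $\mathcal H_V$
satisfies $\tf T$. Put $\varrho(X)=\xi_X$. Then $\theta_\varrho$ is the identity by
Lemma~\ref{onto}, and we apply Lemma~\ref{truth}.
\end{proof}

This proves part~2 of Theorem~\ref{main}. Indeed, (a) implies (b) by
Theorem~\ref{sound}, (b) implies (c) by soundness of HOL, and (c) implies (a) by
Theorem~\ref{complete}. Part~1 is Definition~\ref{translation} with
Proposition~\ref{size}.

\begin{rmrk}
In $\mathcal H_V$ all function spaces are full, and all base types other than $o$ are
infinite. So adding extensionality, description, choice and infinity to HOL proves no
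further translated sequents.
\end{rmrk}

\subsection{Eliminating the axioms}

Suppose the signature is finite. Then only (Fil) has infinitely many instances. The
proof of Theorem~\ref{sound} needs (Fil) only when a term $r$ is substituted for an
unknown that occurs in a proposition. The sort of such an unknown is a subexpression of
an arity in the signature, and so are the sorts of all subterms of $r$. Keep only the
instances of (Fil) at these sorts, and let $A$ be the conjunction of the resulting
finite subset of $\tf T$. Then Theorem~\ref{sound} holds with $A$ in place of $\tf T$.

\begin{defn}
Define $\phi^*$ by $\tf P(r)^*=(A\Rightarrow\tf g_{\tf P}\tr r)$, commuting with
$\bot$, $\Rightarrow$ and $\forall$.
\end{defn}

The size of $\phi^*$ is linear, with a constant that depends on the signature. So the
next theorem gives part~3 of Theorem~\ref{main}.

\begin{thrm}\label{free}
$\Phi\vdash\Psi$ holds if and only if $\Phi^*\hcent\Psi^*$ is derivable, and if and
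only if $\Phi^*\hcent\Psi^*$ is valid in all standard models.
\end{thrm}
\begin{proof}
Let $|\phi|\in\{\top,\bot\}$ be the truth-value obtained by erasing quantifiers and
making every $\tf P(r)$ true. Since $A$ is closed, induction on $\phi$ gives
\[
A\hcent\phi^*\Leftrightarrow\tr\phi
\qquad\text{and}\qquad
\neg A\hcent\phi^*\Leftrightarrow|\phi| .
\]
Suppose $\Phi\vdash\Psi$. By soundness, $A,\Phi^*\hcent\Psi^*$. The value $|\phi|$ is
unchanged by permutation and substitution, so the rules of Definition~\ref{rules} are
sound for it. Hence $|\phi|=\bot$ for some $\phi\in\Phi$, or $|\psi|=\top$ for some
$\psi\in\Psi$. Therefore $\neg A,\Phi^*\hcent\Psi^*$. A case split on $A$ gives
$\Phi^*\hcent\Psi^*$.

Derivability implies validity. Finally, if $\Phi\nvdash\Psi$ then the model of
Theorem~\ref{complete} satisfies $A$, so it refutes $\Phi^*\hcent\Psi^*$.
\end{proof}

\section{Two obstructions}\label{s.lim}

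\subsection{Why conversion alone is not enough}

The stream equations say that $\sigma\cong\mu_\nu\times\sigma$. If there are at least
two names, this is an axiom of infinity. Some such assumption is needed by any uniform
translation of terms that respects substitution and binding, in the following sense.

\begin{prop}\label{infinite}
Let $r\mapsto r^\circ$ map PNL terms to HOL terms. Fix an unknown $X:\nu$, a HOL
variable $Z$, a standard model, and a valuation. Suppose that:
\begin{enumerate}
\item for each atom $b\in\pms(X)$ of sort $\nu$ there is a term $w_b$ such that
$r^\circ[Z{:=}w_b]$ and $(r[X{:=}b])^\circ$ have equal values for all $r$;
\item $([a]a)^\circ$ and $([a]b)^\circ$ have different values whenever $a,b:\nu$ are distinct.
\end{enumerate}
Then the type of $Z$ denotes an infinite set.
\end{prop}
\begin{proof}
Otherwise $w_a$ and $w_b$ have the same value for some $a\neq b$. Condition~1 for
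$r=[a]X$ then contradicts condition~2.
\end{proof}

In particular, suppose $([a]a)^\circ=\lambda a.a$ and $([a]b)^\circ=\lambda a.b$. Then
the equations of condition~1 cannot all be $\beta\eta$-conversions. If they were, both
conditions would hold in a model whose base types have two elements each.

\subsection{Why the filter is needed}

Theorem~\ref{main} uses no filter in the absence of shift, or at a sort with a closed
term. At any other sort, omitting it can destroy completeness.

\begin{prop}\label{filter}
Consider PNL with shift and finitely many name sorts. Suppose $\alpha$ has no closed
term and $\tf P:(\alpha,\alpha)$. Let $X:\alpha$ and $\pi=\prod_\nu\shift_\nu$. Then
\[
\forall X.\tf P(X,X),\ \ \forall X.\neg\tf P(X,\pi\act X)\ \vdash\ \bot
\]
is underivable. If $\tf u_\alpha$ is omitted, its translation is derivable from (Str).
\end{prop}
\begin{proof}
For every extended term $r:\alpha$, the indices of the atoms in $\fa(r)$ form a
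nonempty set that is bounded above. Applying $\pi$ increases its maximum, so
$\pi\act r\neq r$. Thus the term model $V=\{\tf P(r,r)\mid r:\alpha\}$ satisfies both
hypotheses. By Lemmas~\ref{modelT} and~\ref{truth} and Theorem~\ref{sound}, the sequent
is underivable.

Without the filter, instantiate $X$ in both translated hypotheses with $\lambda s.y$,
for a variable $y:\mu_\alpha$. Then $\tr X$ and $\tr{\pi\act X}$ both become
$\lambda st.y$, and the hypotheses contradict each other.
\end{proof}

\section{Conclusions}

PNL, including shift, embeds faithfully in ordinary HOL. A theory can be translated
once, at linear cost. Any translated consequence obtained from it by set-theoretic
reasoning about functions is already a consequence in PNL.

\subsection{The translation in perspective}

The closest work is \cite{DG}, from which we take the problem and the treatment of
abstraction by $\lambda$. Finite raising was used to compare nominal and higher-order
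unification by Levy and Villaret \cite{LV} and by Dowek, Gabbay and Mulligan
\cite{DGM}. Gacek \cite{Gac} translates $\alpha$Prolog into a logic with a version of
the $\nabla$-quantifier of Miller and Tiu \cite{MT}, and binds names at atomic
propositions, as we do.

The use of infinite lists also has precedents. Gabbay \cite{Gab} models unknowns as
infinite lists of atoms, and \cite{DG} describes this as an infinite form of raising.
Despeyroux and Hirschowitz \cite{DH}, and McDowell and Miller \cite{MM}, represent open
terms as functions of a list of variables. The first three stream equations are
familiar from explicit substitutions \cite{ACCL}. Our predicate $\tf{ok}$ plays the
role of the validity predicates of Despeyroux, Felty and Hirschowitz \cite{DFH}.

What we add is the two-stream treatment of shift and permission sets, and the read-back
map. The read-back makes it unnecessary to shrink function spaces, and it confines
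validity predicates to the filtered sorts.

We differ from \cite{DG} in giving tuple sorts and abstraction sorts their own base
types and constructors. This is because PNL does not decompose unknowns of these sorts.
For example, $\forall X.\forall Y.\tf P(X,Y)\vdash\forall Z.\tf P(Z)$ is underivable
when $Z$ has a pair sort, whereas every element of a set-theoretic product is a pair.

\subsection{Future work}

We express equivariance by HOL propositions of fixed size, either as axioms or inside
the atomic clause of Theorem~\ref{free}. We do not obtain it from conversion, and the
elimination of axioms assumes a finite signature. Our linear bound concerns
propositions; we have not studied the lengths of translated derivations. Finally,
Theorem~\ref{main} applies to the theory of substitution for atoms as it does to any
theory. It does not settle whether that theory corresponds to a natural fragment of HOL
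in which substitution is $\beta$-reduction (compare \cite[Subsection~9.3]{DG}).

\appendix
\section{Existence of term models}\label{s.app}

\begin{lemm}\label{conservative}
A sequent of the original syntax that is derivable in the extended syntax is derivable
in the original syntax.
\end{lemm}
\begin{proof}
A derivation is finite, so its new unknowns can be renamed to unused original ones.
This is all that is needed for PNL with shift.

Suppose $G=\Pfin$. Write out the derivation with explicit representatives, together
with the finitely many $\alpha$-conversion steps that justify its rule instances. Let
$C$ consist of the atoms written there, the atoms moved by a permutation written there,
and the atoms in $\A^<\setminus\pms(X)$ for an unknown $X$ written there. Then $C$ is
finite, so $S=\A^<\setminus C$ is a permission set. Replace each $*_\alpha$ by an unused
unknown $Z_\alpha$ of sort $\alpha$ and permission set $S$.

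Every permutation involved fixes $S$ pointwise, so it fixes $Z_\alpha$ up to
$\alpha$-equivalence. Hence the replacement commutes with the permutation actions and
substitutions in the derivation. It enlarges sets of free atoms by at most $S$. The
conditions $b\notin\fa(r)$ in $\alpha$-conversions survive, because $b\in C$. The
conditions of $(\forall\mathrm L)$ survive, because $S\subseteq\pms(X)$. Those of
$(\forall\mathrm R)$ survive, because the $Z_\alpha$ were unused. We therefore obtain a
derivation in the original syntax.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{herbrand}]
We use the usual construction of a Hintikka set \cite{Smu}, in the extended syntax. By
Lemma~\ref{conservative}, the pair $(\Phi_0,\Psi_0)=(\Phi,\Psi)$ is underivable there.
Enumerate all pairs $(\zeta,r)$ of an extended proposition and an extended term, each
infinitely often. At stage $n$, use the $n$th pair to enlarge $(\Phi_n,\Psi_n)$ as
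follows.
\begin{itemize}
\item If $\zeta=(\phi\Rightarrow\psi)\in\Phi_n$, add $\phi$ on the right or $\psi$ on
the left, keeping the pair underivable. One choice works, by $({\Rightarrow}\mathrm L)$
and weakening.
\item If $\zeta=(\phi\Rightarrow\psi)\in\Psi_n$, add $\phi$ on the left and $\psi$ on
the right.
\item If $\zeta=\forall X.\phi\in\Phi_n$ and $r$ is admissible for $X$, add
$\phi[X{:=}r]$ on the left.
\item If $\zeta=\forall X.\phi\in\Psi_n$, add $\phi[X{:=}Y]$ on the right. Here $Y$ has
the sort and permission set of $X$ and is not free in $\Phi_n,\Psi_n$. It exists
because only finitely many new unknowns have been used.
\end{itemize}
Otherwise do nothing. Each step preserves underivability, by the corresponding rule.
Derivations are finite, so the union $(\Phi_\omega,\Psi_\omega)$ is underivable.

Put $V=\{\tf P(\pi\act r)\mid\tf P(r)\in\Phi_\omega,\ \pi\in E\}$. By (Ax), $V$ is
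disjoint from $\Psi_\omega$. By $(\bot\mathrm L)$, $\bot\notin\Phi_\omega$. Induction on
the number of connectives and quantifiers, using the four cases above, shows that $V$
satisfies every member of $\Phi_\omega$ and no member of $\Psi_\omega$.
\end{proof}

\end{document}
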